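\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\DoF}{\mathsf{DoF}^{\mathrm{IC}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}
\title{The Degrees of Freedom of Layered Interference Networks with Delayed CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user $N$-hop interference network is studied with single-antenna nodes and delayed channel state information (CSI). For $N\ge K+2$, and hence for the $2K$-hop network of Abdoli and Avestimehr, it is shown to have exactly $K/(1+\frac12+\cdots+\frac1K)$ degrees of freedom (DoF). Its entire DoF region is that of the $K$-antenna broadcast channel with delayed CSI, and $O(\log K\log\log K)$ hops already suffice for this conclusion. A second scheme achieves $K/(2+\frac12+\cdots+\frac1{K-1})$ DoF with any number of hops, including one. The DoF is therefore asymptotic to $K/\ln K$ for every $N$, whereas the best previous lower bound was of order $\sqrt K$.
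\end{abstract}

\section{Introduction}

The number of streams that a wireless network can carry depends on what its transmitters know about the channel. With instantaneous channel state information (CSI), the $K$-user single-antenna interference channel has $K/2$ degrees of freedom (DoF) \cite{CJ}. In fast fading, however, the CSI may be independent of the current channel by the time it is fed back. Maddah-Ali and Tse \cite{MAT} showed that such delayed CSI remains valuable to a centralized transmitter. With $K$ antennas and $K$ receivers, the broadcast channel has $K/H_K$ DoF, where
\[
H_K\triangleq 1+\frac12+\cdots+\frac1K=\ln K+O(1).
\]
Their transmitter rebuilds the signals overheard by the receivers and sends combinations of them. A distributed transmitter knows only its own contribution to those signals, and the question is how much is lost as a result.

The early schemes for the single-hop interference channel achieve fewer than two DoF for every $K$ \cite{MJS,AGK,KC}. Among them, Kang and Choi \cite{KC} obtained $2K/(K+2)$ by adapting ergodic alignment \cite{NGJV}. Abdoli and Avestimehr \cite{AA} were the first to obtain unbounded growth with distributed transmitters. They showed that the $K$-user $2K$-hop network has at least $(\frac12-o(1))\ln K/\ln\ln K$ DoF, and asked for the correct scaling and for the number of hops it requires. Castanheira, Silva, and Gameiro \cite{CSG} later achieved about $\sqrt K/2$ DoF in a single hop; see also \cite{STL}. Their scheme can be applied hop by hop, and to our knowledge it gives the best scaling previously available for any number of hops. The upper bound $K/H_K$ was known to be attained in layered networks with two users \cite{VV}, and in layered networks with a single $K$-antenna source \cite{WXWS}.

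In this paper, we show that distributed transmitters lose no DoF once there are enough hops, and that $2K$ hops are more than enough. The traffic is split into streams, and each stream is made known to all relays of one layer, which then act as a multi-antenna transmitter for it. This conversion is expensive, but different streams undergo it in different hops, and the spare time of those hops pays for it in full.

We also give a recursive alignment scheme that achieves $K/(1+H_{K-1})$ DoF in a single hop. It determines the scaling of the DoF, including the leading constant, for every number of hops. Used inside the first scheme, it reduces the number of hops needed for the exact optimum to $O(\log K\log\log K)$. Finally, we show that a single hop never attains $K/H_K$.

Section~\ref{sec:setup} describes the model, and Section~\ref{sec:results} states the results. Section~\ref{sec:overview} explains the two schemes and the earlier ideas they use. Section~\ref{sec:details} constructs them, and Section~\ref{sec:analysis} computes their DoF. Section~\ref{sec:conclusion} lists what remains open. Noise and the upper bounds are treated in the appendices.

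\section{System Setup}\label{sec:setup}

We use the model of \cite{AA}, and write $[k]\triangleq\{1,\dots,k\}$. The network has $N+1$ layers, each with $K\ge2$ single-antenna nodes. Layer $1$ consists of the sources $S_1,\dots,S_K$, layer $N+1$ consists of the destinations $D_1,\dots,D_K$, and the other nodes are full-duplex relays. In slot $t$, hop $n$ maps the inputs of layer $n$ to the outputs of layer $n+1$ according to
\[
\mathbf y^{(n)}(t)=\mathbf H^{(n)}(t)\bx^{(n)}(t)+\mathbf z^{(n)}(t),\qquad n\in[N].
\]
The noise samples are independent standard complex Gaussians. The entries of the $K\times K$ matrices $\mathbf H^{(n)}(t)$ are i.i.d.\ over nodes, hops, and time, with a continuous distribution of finite second moment. Each node has average power at most $P$.

Source $S_k$ has a message $W_k$ of rate $R_k$ for $D_k$, and the messages are independent. The input of a node in slot $t$ may depend on its own message or its receptions before slot $t$, and on all channel matrices before slot $t$. The destinations know all channel matrices when they decode. The DoF region is the closure of the set of limits $(d_k)=\lim_{P\to\infty}(R_k(P))/\log P$ of achievable rate tuples. The maximum of $\sum_kd_k$ over this region is denoted by $\DoF(K,N)$.

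\section{Main Results}\label{sec:results}

Let $d_{(1)}\ge\cdots\ge d_{(K)}$ be the entries of $\mathbf d$ in decreasing order.

\begin{theorem}\label{th:exact}
For every $K\ge2$ there is an integer $N_0(K)$ with
\[
N_0(K)\le K+2\quad\text{for all }K,\qquad
N_0(K)\le(2+o(1))\ln K\,\ln\ln K\quad\text{as }K\to\infty,
\]
such that, for $N\ge N_0(K)$, the DoF region of the $K$-user $N$-hop interference network with delayed CSI is
\begin{equation}\label{eq:region}
\Big\{\mathbf d\in\mathbb R_{\ge0}^K:\ \sum_{k=1}^K\frac{d_{(k)}}{k}\le1\Big\}.
\end{equation}
The sum-DoF is then $K/H_K$. In particular, for every $K\ge2$,
\[
\DoF(K,2K)=\frac{K}{1+\frac12+\cdots+\frac1K}.
\]
\end{theorem}

The next theorem places no condition on the number of hops.

\begin{theorem}\label{th:all}
For all $K\ge2$ and $N\ge1$,
\[
\frac{K}{1+H_{K-1}}\le\DoF(K,N)\le\frac{K}{H_K}.
\]
\end{theorem}

The two denominators differ by less than one, which gives the following.

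\begin{corollary}\label{cor:scaling}
Uniformly in $N\ge1$, we have $\DoF(K,N)=\big(1+O(1/\ln K)\big)\,K/\ln K$.
\end{corollary}

\begin{remark}
The upper bounds in Theorems~\ref{th:exact} and~\ref{th:all} are the broadcast bounds of \cite{MAT}; the new part is achievability. The lower bound in Theorem~\ref{th:all} exceeds $\sqrt K/2$ for every $K\ge2$. It equals the value $2K/(K+2)$ of \cite{KC} at $K=3$ and exceeds it for $K\ge4$. Table~\ref{tab:compare} gives a comparison with \cite{AA}.
\end{remark}

\begin{table}[h]
\centering
\caption{Achievable sum-DoF with delayed CSI}\label{tab:compare}
\begin{tabular}{lccccc}
\toprule
 & Hops & $K=3$ & $K=5$ & $K=10$ & $K=20$\\
\midrule
Abdoli and Avestimehr \cite{AA} & $2K$ & 1.364 & 1.632 & 2.139 & 2.644\\
Theorem~\ref{th:all} & any & 1.200 & 1.622 & 2.612 & 4.398\\
Theorem~\ref{th:exact} (optimal) & $\ge K+2$ & 1.636 & 2.190 & 3.414 & 5.559\\
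\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Conjecture~1 of \cite{AA} asserts that the DoF does not grow with $K$ when $N=o(K)$. This is already contradicted by \cite{CSG}. Theorem~\ref{th:exact} shows that $o(K)$ hops suffice even for the exact optimum. It also answers the question in \cite{AA} of whether more than $2K$ hops can help: they cannot.
\end{remark}

Some condition on $N$ is necessary in Theorem~\ref{th:exact}.

\begin{theorem}\label{th:one}
Suppose that the channel coefficients have a bounded density, and let $r=\lceil K/2\rceil$. Then, for every $K\ge2$,
\[
\DoF(K,1)\le\frac{K}{H_r+(K-r)/r}<\frac K{H_K}.
\]
\end{theorem}

The achievability statements are proved in Sections~\ref{sec:details} and~\ref{sec:analysis}. All upper bounds are proved in Appendix~\ref{app:upper}.

\section{Overview of the Transmission Strategies}\label{sec:overview}

\subsection{Protocols and Hop Loads}

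Both schemes are finite and linear, so they can be described without noise.

\begin{definition}[Protocol and load]
A \emph{protocol} is a fixed finite sequence of steps, each of which is one use of a specified hop with a fresh channel matrix. In a step, each transmitter of that hop sends a linear combination of its information symbols or earlier receptions. The coefficients are measurable functions of the channel matrices of earlier steps. The protocol \emph{carries $M$ symbols per user} if, in the absence of noise, each $D_k$ can almost surely recover the $M$ symbols of $S_k$ as linear combinations of its receptions. Its \emph{load} on a hop is the number of steps on that hop divided by $M$.
\end{definition}

\begin{lemma}\label{lem:protocol}
If a protocol has load at most $T$ on every hop, then $(1/T,\dots,1/T)$ belongs to the DoF region.
\end{lemma}

The proof, in Appendix~\ref{app:noise}, interleaves copies of the protocol as in \cite{AA}. By running suitable numbers of copies of several protocols in succession, we can also realize any rational convex combination of their load vectors.

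\subsection{Staggered Cooperation}

Suppose that all relays of one layer know some symbols of all users. They can run the scheme of \cite{MAT} through the remaining layers by amplify-and-forward, as the multi-antenna source does in \cite{WXWS}. Phase $m$ of that scheme has load $1/m$ on the last hop, but uses only $K-m+1$ antennas. Earlier hops can move the same information at $K$ symbols per slot, using the symbol offloading of \cite{AA}. Their load is therefore only
\begin{equation}\label{eq:mu}
\mu\triangleq\sum_{m=1}^K\frac{K-m+1}{mK}=H_K-1+\frac{H_K}{K},\qquad 1<\mu<H_K.
\end{equation}

We spend the difference $H_K-\mu$ on creating the cooperation. A stream is first forwarded with all users mixed together, at load $1$. In one hop it is revealed to the whole next layer by time division, at load $K$. From there on it has load $\mu$, until the last hop. Table~\ref{tab:three} shows four equal streams for $K=3$ and $N=5$. No average load exceeds $H_3=11/6$, so the optimal $18/11$ DoF is achieved.

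\begin{table}[h]
\centering
\caption{Hop loads in the $3$-user $5$-hop network}\label{tab:three}
\begin{tabular}{lccccc}
\toprule
 & Hop 1 & Hop 2 & Hop 3 & Hop 4 & Hop 5\\
\midrule
Stream 1 & $3$ & $13/9$ & $13/9$ & $13/9$ & $11/6$\\
Stream 2 & $1$ & $3$ & $13/9$ & $13/9$ & $11/6$\\
Stream 3 & $1$ & $1$ & $3$ & $13/9$ & $11/6$\\
Stream 4 & $1$ & $1$ & $1$ & $3$ & $11/6$\\
\midrule
Average & $3/2$ & $29/18$ & $31/18$ & $11/6$ & $11/6$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Recursive Alignment in a Single Hop}

The following idealized picture motivates the second scheme. The transmitters hold one coordinate each of a vector $\bx\in\C^K$, and each receiver wants an $m$-dimensional space of linear forms in $\bx$. Initially $m=1$. The vector is sent once. Let $\cU_j$ be the $(m+1)$-dimensional space spanned by the forms that receiver $j$ wants and the form that it has just observed.

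Imagine that $m+1$ vectors $\bx_0,\dots,\bx_m$ yield the same spaces $\cU_1,\dots,\cU_K$, through otherwise generic channels. The transmitters can form the $m$ differences $\bx_i-\bx_0$ locally. If receiver $j$ learns the forms in $\cU_j$ on these differences, its $m+1$ observations become independent equations in $\bx_0$. It then knows all forms in $\cU_j$ on all $m+1$ vectors. Thus $m+1$ vectors with $m$-dimensional demands are replaced by $m$ vectors with $(m+1)$-dimensional demands. A fraction $1/m$ of the vectors survives to phase $m$, and the total load is a harmonic sum.

For $m=1$ this is the pairing of slots used in \cite{KC}, where the difference is then sent by time division. The gain here comes from enlarging the demands and repeating the step. Exact matches have probability zero, so the actual construction subtracts an interpolating polynomial in place of $\bx_0$. Polynomial spaces in the channel coefficients were introduced for alignment in \cite{CJ}, and asymptotic alignment was applied with delayed CSI in \cite{CSG}.

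\section{Analytical Details of the Proposed Strategies}\label{sec:details}

\subsection{The Single-hop Protocol}

We first record a standard fact.

\begin{lemma}\label{lem:generic}
Let $\phi_1,\dots,\phi_r$ be linearly independent rational functions. Let $\xi_1,\dots,\xi_r$ be argument vectors whose entries are all independent and continuously distributed. Then the matrix $[\phi_i(\xi_t)]_{t,i\in[r]}$ is almost surely defined and invertible.
\end{lemma}

\begin{IEEEproof}
By linear independence, the vectors $(\phi_1(\xi),\dots,\phi_r(\xi))$ span $\C^r$ as $\xi$ ranges over the common domain. The determinant is therefore a nonzero rational function of $(\xi_1,\dots,\xi_r)$. A nonzero polynomial in independent, continuously distributed variables vanishes with probability zero, by induction on the number of variables.
\end{IEEEproof}

In the same way, every square submatrix of a channel matrix is almost surely invertible.

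\begin{lemma}\label{lem:single}
For every $\epsilon>0$, the single-hop network has a protocol with load at most $1+H_{K-1}+\epsilon$.
\end{lemma}

\begin{IEEEproof}
Fix an integer $\nu\ge1$. For $1\le m\le K-2$, put
\[
\gamma_m=Km(K-1-m),\qquad p_m=\binom{\nu+\gamma_m}{\gamma_m},\qquad
q_m=(m+1)\binom{\nu+1+\gamma_m}{\gamma_m}.
\]
Thus $p_m$ is the number of monomials of degree at most $\nu$ in $\gamma_m$ variables, and
\begin{equation}\label{eq:ratio}
\lim_{\nu\to\infty}\frac{p_m}{q_m}=\frac1{m+1}.
\end{equation}
Let $M=\prod_{m=1}^{K-2}q_m$ and $\cT_1=[M]$. For $m\le K-2$, divide $\cT_m$ into blocks of $q_m$ indices, and call the first $p_m$ indices of each block its \emph{anchors}. Let $\cT_{m+1}$ consist of the remaining indices. The choice of $M$ makes all these divisions possible. The sets $\cT_m$ do not depend on the channel.

In phase $m$ there is a vector $\bx_m(t)\in\C^K$ for each $t\in\cT_m$, and transmitter $i$ knows its $i$th coordinate. The vectors $\bx_1(t)$ consist of the information symbols. For $m\le K-2$, each $\bx_m(t)$ is sent in one step. Receiver $j$ obtains $\bh_{j,m}(t)\bx_m(t)$, where $\bh_{j,m}(t)$ is its channel row in that step. In the final phase $K-1$, each $\bx_{K-1}(t)$ is sent one coordinate at a time, in $K$ steps.

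With $\mathbf e_j$ denoting the $j$th unit row vector, define
\[
\cU_{j,0}(t)=\operatorname{span}\{\mathbf e_j\},\qquad
\cU_{j,m}(t)=\operatorname{span}\{\mathbf e_j,\bh_{j,1}(t),\dots,\bh_{j,m}(t)\}\quad(t\in\cT_m).
\]

\emph{1) Coordinates for these spaces.}
Fix $1\le m\le K-2$ and $t\in\cT_m$. For each $j$, fix a partition of $[K]\setminus\{j\}$ into sets $I_j$ and $J_j$ of sizes $m$ and $K-1-m$. Stack $\bh_{j,1}(t),\dots,\bh_{j,m}(t)$ into a matrix, and let $\bG_j$ and $\bG'_j$ be its submatrices on the columns $I_j$ and $J_j$. Almost surely $\bG_j$ is invertible. With the columns ordered as $(j,I_j,J_j)$, the rows of
\[
\bB_j=\begin{bmatrix}1&0&0\\0&\mathbf I_m&\boldsymbol\Omega_j\end{bmatrix},
\qquad\boldsymbol\Omega_j=\bG_j^{-1}\bG_j',
\]
form a basis of $\cU_{j,m}(t)$. Let $\omega(t)\in\C^{\gamma_m}$ list the entries of $\boldsymbol\Omega_1,\dots,\boldsymbol\Omega_K$. Then $\bB_j=\bB_j(\omega)$ has entries of degree at most one in $\omega$, and
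\begin{equation}\label{eq:eta}
\bh_{j,m}(t)=\eta_j(t)\,\bB_j(\omega(t)),
\end{equation}
where $\eta_j(t)=(\eta_{j,0},\dots,\eta_{j,m})$ consists of the entries of $\bh_{j,m}(t)$ in the columns $(j,I_j)$.

For fixed $j$, the pair $(\eta_j,\omega)$ can take any value with $(\eta_{j,1},\dots,\eta_{j,m})\ne0$. To see this, choose every $\bG_i$ invertible, giving $\bG_j$ the prescribed last row, and set $\bG_i'=\bG_i\boldsymbol\Omega_i$. These choices involve disjoint channel coefficients for different $i$, and they leave $\eta_{j,0}$ free. Hence a nonzero polynomial in $(\eta_j,\omega)$ is a nonzero rational function of the channel coefficients.

Different indices $t$ involve independent channel matrices. By Lemma~\ref{lem:generic}, the following square matrices are therefore almost surely invertible for every block and every $j$:
\begin{align}
&\big[\omega(t)^{\mathbf s}\big], &&\text{rows: the anchors }t; &&\text{columns: }|\mathbf s|\le\nu;\label{eq:mat1}\\
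&\big[\eta_{j,l}(t)\,\omega(t)^{\mathbf s}\big], &&\text{rows: all $t$ in the block}; &&\text{columns: }0\le l\le m,\ |\mathbf s|\le\nu+1.\label{eq:mat2}
\end{align}
Here $\omega^{\mathbf s}$ is a monomial of total degree $|\mathbf s|$. The two matrices have sizes $p_m$ and $q_m$.

\emph{2) Generation of the next vectors.}
After phase $m$, consider one block. By \eqref{eq:mat1}, there is a unique vector $\mathbf f=(f_1,\dots,f_K)^T$ of polynomials of degree at most $\nu$ with $\mathbf f(\omega(t))=\bx_m(t)$ at every anchor. Transmitter $i$ can compute $f_i$ linearly from its own coordinates, using delayed CSI. For $t$ in the block, define
\begin{equation}\label{eq:residual}
\bx_{m+1}(t)=\bx_m(t)-\mathbf f(\omega(t)).
\end{equation}
This vector is zero at the anchors. The other indices belong to $\cT_{m+1}$, and their vectors are the ones used in phase $m+1$.

\emph{3) Decoding.}
We show by downward induction on $m$ that, for all $t\in\cT_m$, receiver $j$ can evaluate every form in $\cU_{j,m-1}(t)$ on $\bx_m(t)$. For $m=K-1$, it receives every coordinate separately.

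Suppose that the statement holds for $m+1$, and consider a block of $\cT_m$. Receiver $j$ knows $\bB_j(\omega(t))\bx_{m+1}(t)$ for all $t$ in the block, since this vector is zero at the anchors. By \eqref{eq:eta} and \eqref{eq:residual}, it can compute
\[
\bh_{j,m}(t)\bx_m(t)-\eta_j(t)\bB_j(\omega(t))\bx_{m+1}(t)
=\eta_j(t)\,\mathbf g_j(\omega(t)),
\qquad \mathbf g_j(\omega)\triangleq\bB_j(\omega)\mathbf f(\omega).
\]
The vector $\mathbf g_j$ consists of $m+1$ polynomials of degree at most $\nu+1$, so it has $q_m$ coefficients. The displayed equations have coefficient matrix \eqref{eq:mat2} and thus determine $\mathbf g_j$. The receiver now obtains
\[
\bB_j(\omega(t))\bx_m(t)=\mathbf g_j(\omega(t))+\bB_j(\omega(t))\bx_{m+1}(t).
\]
Since $\cU_{j,m-1}(t)\subseteq\cU_{j,m}(t)$, the induction is complete. For $m=1$, the statement says that receiver $j$ recovers all $M$ symbols of transmitter $j$.

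\emph{4) Load.}
By \eqref{eq:ratio}, $|\cT_m|/M=\prod_{i<m}(1-p_i/q_i)$ tends to $1/m$ as $\nu\to\infty$. The load therefore tends to
\[
\sum_{m=1}^{K-2}\frac1m+\frac K{K-1}=1+H_{K-1}.
\]
Taking $\nu$ large proves the lemma.
\end{IEEEproof}

This protocol works for arbitrary values of the symbols. After relabeling the receivers, it serves any one-to-one assignment of receivers to transmitters.

\subsection{Broadcasting Through the Remaining Hops}

A \emph{controller} is an entity that knows $M$ symbols of each user, together with the delayed CSI. It \emph{places} a vector of $\C^K$ at layer $\ell$ when, for each $i$, node $i$ of that layer is given the $i$th coordinate. The next subsection realizes controllers inside the network. The following lemma is the scheme of \cite{MAT} combined with the offloading of \cite{AA}; we give the proof because the exact counts matter.

\begin{lemma}\label{lem:broadcast}
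Let $1\le\ell\le N$, and let $M$ be a multiple of $K\cdot K!$. A controller can deliver its symbols in $K$ phases, placing $v_m=(K-m+1)M/(mK)$ vectors at layer $\ell$ at the start of phase $m$. In total it places $\mu M$ vectors, and it uses $\mu M$ steps on each of the hops $\ell,\dots,N-1$ and $H_KM$ steps on hop $N$.
\end{lemma}

\begin{IEEEproof}
Put $t_m=M/\big(m\binom Km\big)$, which is a multiple of $K$. At the start of phase $m$, for each $m$-element set $A\subseteq[K]$, the controller has $(K-m+1)t_m$ symbols of \emph{type $A$}. These are to be delivered to every $D_j$ with $j\in A$. For $m=1$ they are the information symbols.

The controller arranges the symbols of each type into vectors of length $K$ and places them, which gives $v_m$ vectors in all. Each vector is forwarded to layer $N$ in one step per hop, with every relay sending what it received. It arrives multiplied by a known invertible matrix. It thus suffices to deliver the transformed symbols, of which each node in layer $N$ holds $(K-m+1)t_m/K$ of each type.

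For each type, hop $N$ is used $t_m$ times with $K-m+1$ active nodes. The active set is a cyclic interval in $[K]$, and each starting point is used $t_m/K$ times. In this way every transformed symbol is sent exactly once. Let $o_{A,j}(u)$ be the reception of $D_j$ in the $u$th step of type $A$.

If $m<K$, then for each $(m+1)$-element set $A'$, with least element $j_0$, the controller defines the symbols of type $A'$ to be
\[
o_{A'\setminus\{j\},j}(u)-o_{A'\setminus\{j_0\},j_0}(u),
\qquad j\in A'\setminus\{j_0\},\quad u\in[t_m].
\]
It can compute them from the placed vectors and delayed CSI. Their number is $mt_m=(K-m)t_{m+1}$, as required for the next phase.

Decoding proceeds downward in $m$. In phase $K$ only one node is active at a time, so all destinations recover the symbols of type $[K]$. Now let $|A|=m<K$ and $j\in A$. For each $i\notin A$, destination $D_j$ knows the symbols of type $A'=A\cup\{i\}$ by induction. It also knows its own reception $o_{A'\setminus\{j\},j}(u)$, and so it obtains $o_{A,i}(u)$. Together with $o_{A,j}(u)$, these are $K-m+1$ equations in the $K-m+1$ symbols sent in that step. Their matrix is a square submatrix of a channel matrix, so $D_j$ recovers all symbols of type $A$.

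Finally, $\sum_mv_m=\mu M$ by \eqref{eq:mu}, and $\sum_m\binom Kmt_m=H_KM$.
\end{IEEEproof}

\subsection{Conversion of a Stream}

A stream can be handed to controllers in $w$ hops at load at most $\kappa$, for either of the choices
\begin{equation}\label{eq:choices}
(w,\kappa)=(1,K)\qquad\text{or}\qquad(w,\kappa)=\big(2,\ \mu(1+H_K)\big).
\end{equation}

\begin{lemma}\label{lem:stream}
For either choice in \eqref{eq:choices} and any $1\le\ell\le N-w$, there is a protocol whose load on hop $n$ is at most
\[
\begin{cases}
1,& n<\ell,\\
\kappa,&\ell\le n<\ell+w,\\
\mu,&\ell+w\le n<N,\\
H_K,& n=N.
\end{cases}
\]
\end{lemma}

\begin{IEEEproof}
Arrange the information symbols into vectors with one coordinate from each source. Forward each vector to layer $\ell$ in one step per hop. That layer then holds a known invertible transform of each vector, with one coordinate per node.

\emph{First choice.} In hop $\ell$, the $K$ coordinates of each transformed vector are sent one at a time. Every node of layer $\ell+1$ recovers all information symbols. Each node can therefore carry out the computations of the controller and keep its own coordinate of every vector to be placed. Apply Lemma~\ref{lem:broadcast} at layer $\ell+1$.

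\emph{Second choice.} Take the protocol of Lemma~\ref{lem:single} with $\epsilon=1/K$, and let it carry $M_0$ symbols per user. Run it for each of the $K$ cyclic assignments of receivers to transmitters. If $M_0$ divides $v$, this lets every node of a layer send $v$ separate symbols to every node of the next layer in at most
\begin{equation}\label{eq:exchange}
Kv(1+H_K)\quad\text{steps}.
\end{equation}

Choose $M$ as in Lemma~\ref{lem:broadcast}, with $M$ and all $v_m$ divisible by $M_0$. Start with $KM$ symbols per user, and divide the $KM$ vectors into $K$ groups of $M$. In hop $\ell$, every node sends its coordinates of group $i$ to node $i$ of layer $\ell+1$. By \eqref{eq:exchange}, the load is at most $1+H_K\le\kappa$. Node $i$ now knows $M$ symbols of each user and becomes their controller.

The $K$ controllers run Lemma~\ref{lem:broadcast} phase by phase, placing their vectors at layer $\ell+2$. At the start of phase $m$, each controller has $v_m$ symbols for each node of that layer. By \eqref{eq:exchange}, all placements together take at most $K\mu M(1+H_K)$ steps of hop $\ell+1$, which is a load of at most $\kappa$. On the later hops the controllers use separate steps, and Lemma~\ref{lem:broadcast} gives the stated loads.
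\end{IEEEproof}

\section{Achievable DoF Analysis}\label{sec:analysis}

\begin{IEEEproof}[Proof of achievability in Theorem~\ref{th:all}]
Use the protocol of Lemma~\ref{lem:single} on each hop in turn, with node $k$ of each layer passing on the symbols of user $k$. Every hop has load at most $1+H_{K-1}+\epsilon$. Apply Lemma~\ref{lem:protocol} and let $\epsilon\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of achievability in Theorem~\ref{th:exact}]
We first achieve the symmetric point $(1/H_K,\dots,1/H_K)$. Fix one of the choices in \eqref{eq:choices}, and put
\[
a=H_K-1,\qquad b=H_K-\mu=1-\frac{H_K}K,\qquad\theta=\frac{\mu-1}{\kappa-1}=\frac{a-b}{\kappa-1}.
\]
Since $1<\mu<H_K$ and $\mu<\kappa$, we have $a>b>0$ and $0<\theta<1$. Let $L$ be the least positive integer with $(1-\theta)^L\le b/a$. Then
\begin{equation}\label{eq:L}
L\le\left\lceil(\kappa-1)\frac{\ln(a/b)}{a-b}\right\rceil.
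\end{equation}
Assume that $N\ge wL+1$. Define rational numbers $0=\beta_0<\beta_1<\cdots<\beta_L=1$ by
\[
\beta_i=\min\Big\{1,\ \frac a{a-b}\big(1-(1-\theta)^i\big)\Big\}.
\]
For $i\in[L]$, send a fraction $\beta_i-\beta_{i-1}$ of the symbols by the protocol of Lemma~\ref{lem:stream} with $\ell=w(i-1)+1$.

Consider a hop $n$ with $w(i-1)<n\le wi$. There, a fraction $\beta_{i-1}$ has already been converted, and a fraction $1-\beta_i$ is still being forwarded. The load is at most
\begin{align*}
\mu\beta_{i-1}+\kappa(\beta_i-\beta_{i-1})+(1-\beta_i)
&=1+(a-b)\beta_{i-1}+(\kappa-1)(\beta_i-\beta_{i-1})\\
&\le1+a\big(1-(1-\theta)^{i-1}\big)+a(1-\theta)^{i-1}=H_K.
\end{align*}
Hops with $wL<n<N$ have load at most $\mu<H_K$, and hop $N$ has load at most $H_K$. Lemma~\ref{lem:protocol} gives the symmetric point.

Next we bound the number of hops. Let $N_1(K)$ be the smaller value of $wL+1$ over the two choices. For the first choice, the inequality between the logarithmic and geometric means, $\ln(a/b)/(a-b)\le1/\sqrt{ab}$, turns \eqref{eq:L} into $L\le\lceil(K-1)/\sqrt{ab}\rceil$. For $K=2,3,4,5,6,7$, the product $ab$ exceeds
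\[
0.12,\quad0.32,\quad0.51,\quad0.69,\quad0.85,\quad1,
\]
respectively, and both $a$ and $b$ increase with $K$. Hence $ab\ge(K-1)^2/(K+1)^2$ for every $K\ge2$. It follows that $L\le K+1$ and $N_1(K)\le K+2$.

For the second choice, as $K\to\infty$ we have $\kappa\sim\ln^2K$, $a\sim\ln K$, and $b\to1$. Thus \eqref{eq:L} gives $N_1(K)\le(2+o(1))\ln K\ln\ln K$. Both bounds remain valid for
\[
N_0(K)\triangleq\max_{2\le s\le K}N_1(s).
\]

Finally, let $N\ge N_0(K)$. By using only $s$ nodes in each layer, any $s$ users can achieve $1/H_s$ DoF each; for $s=1$, plain forwarding suffices. Given $\mathbf d$ in \eqref{eq:region}, set $d_{(K+1)}=0$. For each $s\in[K]$, serve the $s$ users with the largest entries for a fraction $(d_{(s)}-d_{(s+1)})H_s$ of the time. This achieves $\mathbf d$, and the fractions sum to $\sum_kd_{(k)}/k\le1$.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conclusion}

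With delayed CSI and at least $N_0(K)$ hops, separate single-antenna sources and relays achieve the same DoF region as a centralized $K$-antenna transmitter. With any number of hops, their sum-DoF is within a factor $1-O(1/\ln K)$ of the centralized value.

We have not determined the exact DoF for $N<N_0(K)$, or the least number of hops at which $K/H_K$ is attained. For fading with a bounded density, that number lies between $2$ and $N_0(K)$. For the $3$-user $2$-hop network, the lower bound $16/11$ of \cite{AA} remains better than Theorem~\ref{th:all}. Like the scheme of \cite{AA}, our schemes use global delayed CSI, and no attempt has been made to keep their block lengths small.

\appendices

\section{Proof of Lemma~\ref{lem:protocol}}\label{app:noise}

Let the protocol have $J$ steps and carry $M$ symbols per user. Divide time into frames of $\lfloor TM\rfloor$ slots, and assign the steps of each hop to distinct positions in a frame. Execute step $s$ of copy $c$ in frame $c+s-1$. Each step then occurs after all earlier steps of its copy, so the receptions and CSI that it needs are available. A total of $C$ copies takes $C+J-1$ frames, and different copies see independent channels and noise.

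Run each copy in the noisy network with unchanged coefficients. Every transmitted signal is a linear combination of information symbols and noise samples, with coefficients determined by earlier channel matrices. Every final estimate equals the desired symbol plus a linear combination of noise samples.

Fix $Q\ge1$. If the coefficient vector of a signal about to be sent has $\ell_1$-norm greater than $Q$, all nodes abandon that copy. They can all detect this event from delayed CSI. The destinations declare an erasure if the copy is abandoned, or if the noise coefficients of some estimate have $\ell_1$-norm greater than $Q$. There are finitely many coefficients, all almost surely finite. The erasure probability $\epsilon_Q$ therefore tends to zero as $Q\to\infty$, and it depends neither on $P$ nor on the symbols.

Let $P\ge Q^2$, and restrict the symbols to the disk of radius $\sqrt P/Q$. By Minkowski's inequality, every transmitted signal has power at most $P$. Across copies, each user sees a memoryless channel without interference. When there is no erasure, each of its $M$ symbols is observed with mean squared error at most $Q^2$. For independent inputs uniform on the disk, the mutual information per copy is at least
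\[
(1-\epsilon_Q)M\big[\log(\pi P/Q^2)-\log(\pi eQ^2)\big].
\]
Coding across copies thus achieves at least $(1-\epsilon_Q)/T$ DoF per user. Letting $Q\to\infty$ completes the proof.

\section{Proof of the Upper Bounds}\label{app:upper}

We first derive the bound of \cite{MAT} in entropy form, and then sharpen it for $N=1$. Consider codes of length $\tau$ with vanishing error probability, and let $P\ge1$. Let $Y_j$ be the output sequence of $D_j$, and let $\cH$ denote all channel matrices. Put
\[
F_k=h(Y_{[k]}\mid W_{[k-1]},\cH),\qquad G_k=h(Y_{[k]}\mid W_{[k]},\cH).
\]
Below, the constants in $O(\tau)$ do not depend on $P$. Fano's inequality, the power constraint, and the noise at the destinations give, respectively,
\begin{equation}\label{eq:fano}
\tau R_k\le F_k-G_k+o(\tau),\qquad F_1\le\tau\log P+O(\tau),\qquad G_K\ge0.
\end{equation}

The channel matrix and noise of the last hop in slot $t$ are independent of the messages, the past, and the current inputs. Their rows are i.i.d. Hence, for $A\subseteq[k+1]$, the entropy
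\[
h\big(Y_A(t)\mid Y_{[k+1]}^{t-1},W_{[k]},\cH\big)
\]
depends on $A$ only through $|A|$. Han's inequality \cite[Ch.~17]{CT} states that the joint entropy of $k+1$ variables is at most $1/k$ times the sum of the entropies of their $k$-element subsets. Applying it, dropping $Y_{k+1}^{t-1}$ from the conditioning on the right, and summing over $t$, we get
\begin{equation}\label{eq:han}
\frac{F_{k+1}}{k+1}\le\frac{G_k}k,\qquad1\le k<K.
\end{equation}
Divide the first inequality of \eqref{eq:fano} by $k$ and sum over $k$. By \eqref{eq:han}, the sum telescopes and gives $\sum_kd_k/k\le1$. The same holds for every ordering of the users, so the DoF region lies in \eqref{eq:region} for every $N$. Averaging over the orderings gives $\sum_kd_k\le K/H_K$. This completes the proofs of Theorems~\ref{th:exact} and~\ref{th:all}.

\begin{IEEEproof}[Proof of Theorem~\ref{th:one}]
Let $N=1$ and $r\le k<K$. Given $W_{[k]}$ and $\cH$, only $K-k\le k$ inputs are unknown in each slot. Solve for them from the first $K-k$ outputs. This expresses $Y_{k+1}(t)$ as a function of $(Y_{[k]}(t),W_{[k]},\cH)$ plus Gaussian noise of variance $1+\|\mathbf c(t)\|^2$. By Cramer's rule, the entries of $\mathbf c(t)$ are, up to sign, ratios of minors of the channel matrix.

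Every minor $\Delta$ satisfies $\E\big|\log|\Delta|\big|<\infty$. The positive part is finite by the moment assumption. For the negative part, write $\Delta=\pm\Delta'(h+\zeta)$, where $h$ is one entry, $\Delta'$ is its complementary minor, and $\zeta$ is independent of $h$. The bounded density bounds $\E\log^+(1/|h+\zeta|)$ uniformly in $\zeta$, and induction on the size of the minor applies. Thus $\E\log(1+\|\mathbf c(t)\|^2)<\infty$, and
\begin{equation}\label{eq:saturate}
F_{k+1}\le G_k+O(\tau),\qquad r\le k<K.
\end{equation}

Now divide the first inequality of \eqref{eq:fano} by $\min(k,r)$ and sum, using \eqref{eq:han} for $k<r$ and \eqref{eq:saturate} for $k\ge r$. This gives $\sum_kd_k/\min(k,r)\le1$. Averaging over the orderings yields the stated bound, and it is smaller than $K/H_K$ because $r<K$.
\end{IEEEproof}

\end{document}
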